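\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\OO{\mathcal{O}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\dv{\operatorname{div}}
\def\ep{\varepsilon}

\title{Backward uniqueness for stochastic parabolic equations with nonlinear and spatially rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two solutions of a semilinear stochastic parabolic equation which start at different points almost surely never meet. The diffusion coefficient is any Lipschitz function of the solution. The noise may be space-time white in dimension one. In every dimension it may be homogeneous with a monotone spectral profile satisfying only Dalang's condition. We also obtain a pathwise H\"older stability estimate. An example with bounded adapted coefficients shows that Dalang's condition alone does not imply backward uniqueness. The proof combines a Carleman inequality, a non-adapted stochastic convolution and a concentration estimate.\medskip\\
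{\bf Keywords:} backward uniqueness, stochastic heat equation, Dalang's condition, Carleman estimate.\\
{\bf MSC:} 60H15; 35R60; 35K10.
\end{abstract}

\section{Introduction}

We study the It\^o equation
\begin{equation}\label{eq}
dX-\dv(a(t,\xi)\nabla X)\,dt+b(t,\xi)\cdot\nabla X\,dt+\psi(t,\xi,X)\,dt=\sigma(t,\xi,X)\,dW
\end{equation}
in $(0,T)\times\OO$. Here $\OO$ is either a smooth bounded domain in $\R^d$, with zero Dirichlet condition, or the torus $\TT^d=(\R/2\pi\mathbb Z)^d$. The noise is
$$W(t)=\sum_j e_j\beta_j(t),\qquad e_j\in L^\infty(\OO),$$
where the $\beta_j$ are independent Brownian motions with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions.

The matrix $a$ is deterministic, symmetric, uniformly elliptic, continuous on $[0,T]\times\overline\OO$ and uniformly Lipschitz in $t$. The functions $\sum_i\partial_ia_{ij}$, $b$ and $\dv b$ are bounded. The coefficients $\psi,\sigma$ may be random, provided they are predictable.

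Put $Q(\varphi)=\sum_j\langle\varphi,e_j\rangle^2$. We call $W$ homogeneous with spectral measure $\nu$ if $Q(\varphi)=\int|\widehat\varphi|^2d\nu$. Here $\nu$ is symmetric and $\varphi$ is extended by zero outside $\OO$; on the torus, $\nu$ is carried by $\mathbb Z^d$. Dalang's condition \cite{Da} is
\begin{equation}\label{dalang}
\int(1+|\eta|^2)^{-1}\nu(d\eta)<\infty .
\end{equation}
We shall assume one of the following.
\begin{itemize}
\item[(N1)] $\sum_je_j^2\in L^\infty(\OO)$.
\item[(N2)] $a$ is uniformly Lipschitz in $\xi$, $W$ is homogeneous, and $\nu(B_1(\eta))\le\varrho(|\eta|)$ for all $\eta$, where $\varrho$ is bounded and nonincreasing and
\begin{equation}\label{profile}
\int_{\R^d}\frac{\varrho(|\eta|)}{1+|\eta|^2}\,d\eta<\infty .
\end{equation}
If $d\ge3$, we also ask that $(1+r)^{d-2}\varrho(r)$ be nonincreasing.
\item[(N3)] $W$ is homogeneous and, for some $0\le\alpha<1$,
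\begin{equation}\label{growth}
\nu(B_R(\eta))\le CR^\alpha\qquad\text{for all }\eta\in\R^d,\ R\ge1 .
\end{equation}
\end{itemize}
For $d=1$, (N2) holds for space-time white noise, and for every homogeneous noise whose covariance is a nonnegative measure. In all dimensions it holds for the Riesz covariances $|\xi|^{-\alpha}$, $0<\alpha<\min(2,d)$. For $d\ge2$ it also holds for the borderline spectral densities $(1+|\eta|)^{2-d}\log^{-s}(e+|\eta|)$, $s>1$.

Let $H=L^2(\OO)$, with norm $|\cdot|_2$. Let $V=H^1_0(\OO)$, or $H^1(\TT^d)$ on the torus, with norm $\|\cdot\|_1$ and dual norm $\|\cdot\|_{-1}$. Set
$$A(t)=1-\dv(a(t,\cdot)\nabla).$$
By \cite[Theorem 9.15, Lemma 9.17]{GT}, the self-adjoint operators $A(t)$ all have the domain $D=H^2(\OO)\cap V$, with equivalent graph norms. A \emph{solution} of \eqref{eq} is an adapted process $X$ with $X(0)\in H$ and paths in $C([0,T];D^*)\cap L^2(0,T;H)$, such that $\psi(X)\in L^1(0,T;H)$ and $\sigma(X)\in L^2(0,T;H)$ a.s., and the integrated equation holds in $D^*$. For globally Lipschitz $\psi,\sigma$ with $\psi(\cdot,0),\sigma(\cdot,0)$ bounded, the contraction in Lemma \ref{forward} gives existence and uniqueness.

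Deterministic backward uniqueness is classical \cite{LM,BT}. Barbu and R\"ockner \cite[Theorem 2.1]{BR} proved it pathwise for \eqref{eq} with $\sigma(X)=X$, monotone $\psi$, bounded initial data and $\sum_j\|e_j\|_{C^2}^2<\infty$. Their substitution $X=e^Wy$ needs the noise to be linear in $X$ and smooth in $\xi$. Brze\'zniak and Neklyudov \cite{BN} treated $V$-valued solutions under a commutator condition on finitely many linear noise operators, which may be of first order. L\"u \cite{Lu} obtained mean square stability for linear equations with random coefficients and a noise coefficient in $W^{1,\infty}(\OO)$; see also \cite{DD}. The recent paper \cite{BDZZ} deals with the Burgers equation driven by one Brownian motion.

The arguments of \cite{BR,BN,Lu,BDZZ} require the noise term in the equation for $Z=X_1-X_2$ to have a spatial derivative. For Lipschitz $\sigma$, however, the quotient $(\sigma(X_1)-\sigma(X_2))/Z$ is merely bounded, and for white noise $Z$ itself is not in $V$. We know of no earlier result covering either case. Both are treated in Section 2. In Section 4 we show that (N1)--(N3) cannot be replaced by \eqref{dalang}.

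The idea is to multiply $Z$ by a Carleman weight and to subtract a stochastic convolution which runs forward in time on the damped modes and backward in time on the amplified ones. A deterministic inequality applies to the difference, path by path. The convolution is small, with overwhelming probability, as soon as the noise does not feed too much energy into any thin spectral shell of $A(t)$.

\section{The first main result}

In Sections 2 and 3, one of (N1)--(N3) is assumed. Let $X_1,X_2$ be solutions of \eqref{eq}, put $Z=X_1-X_2$, and consider the condition
\begin{equation}\label{lip}
|\psi(X_1)-\psi(X_2)|_2+|\sigma(X_1)-\sigma(X_2)|_2\le L|Z|_2\quad\text{for a.e. }t\in(0,T).
\end{equation}
It holds with a constant $L$ if $\psi,\sigma$ are Lipschitz in the last variable, uniformly in the others. It holds with a random $L$ if they are locally Lipschitz in this sense and the paths of $X_1,X_2$ are bounded on $(0,T)\times\OO$.

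\begin{theorem}\label{t1}
Suppose that \eqref{lip} holds with an a.s.\ finite random variable $L$. Then, almost surely, either $X_1(t)=X_2(t)$ for all $t\in[0,T]$, or $X_1(t)\ne X_2(t)$ for all $t\in[0,T]$.
\end{theorem}

\begin{theorem}\label{t2}
Suppose that \eqref{lip} holds with a constant $L$, and let $0<t_0<T$. There are a number $\theta\in(0,1)$ and a random variable $\gamma^*\ge0$ such that, almost surely,
\begin{equation}\label{stab}
\|Z\|_{L^4(t_0,T;H)}\le e^{\gamma^*}\,|Z(0)|_2^{1-\theta}\,|Z(T)|_2^{\theta},
\end{equation}
and $\E(\gamma^*)^p\le C_p$ for every $p\ge1$. The constants $\theta$ and $C_p$ depend only on $t_0,T,L,\OO,a,b$ and the noise, and not on $X_1,X_2$.
\end{theorem}

\begin{remark}
The setting of \cite[Theorem 2.1]{BR} falls under (N1) and Theorem \ref{t1}. There $Z$ is continuous in $H$, so $\sup_t|Z(t)|_2/|Z(T)|_2$ is finite unless $Z\equiv0$. This gives inequality (2.1) of \cite{BR} with a finite random constant, though not the explicit formula for that constant.

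Condition \eqref{profile} is optimal. On the torus, \eqref{dalang} is already necessary for the heat equation with additive noise to have an $H$-valued solution.
\end{remark}

\begin{remark}
The null set in Theorem \ref{t1} depends on the pair of solutions. We do not prove injectivity simultaneously for all initial data, and so we do not extend the controllability result \cite[Theorem 2.2]{BR}.
\end{remark}

\section{Proofs}

Let $J=(0,T+1)$, and put $A(t)=A(T)$ for $t>T$. For an interval or finite union of intervals $I$, we write $\|y\|_I$ for the $L^4(I)$ norm of a Hilbert space valued function $y$.

We use maximal regularity for symmetric forms that are Lipschitz in time \cite{ADLO}: for $F\in L^2(J;H)$, the problem $y'+A(t)y=F$, $y(0)=0$, has a solution in $H^1(J;H)\cap L^2(J;D)$. The same holds with time reversed. By duality, solutions of the Cauchy problem are therefore unique in $L^2(J;H)$, the equation being read in $D^*$.

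\subsection*{The noise on spectral shells}

For integers $n\ge1$, let $P_n=P_n(t)$ be the spectral projection of $A(t)^{1/2}$ on $[n,n+1)$. The following bounds are of a known type; see \cite{Sm} for Lipschitz metrics and \cite{CT} for eigenfunctions on manifolds with boundary. We prove them by the Rellich--Morawetz multiplier method, as in \cite{PV}.

\begin{lemma}\label{cluster}
Let $a$ be Lipschitz in $\xi$. If $u=P_nu$ and $|u|_2\le1$, then
$$\int_{B_r(x)\cap\OO}u^2\le Cr\quad(r\ge1/n),\qquad \|u\|_\infty^2\le Cn^{d-1}.$$
\end{lemma}

\begin{proof}
Put $F=-\dv(a\nabla u)-n^2u$. Then $|F|_2+|\nabla u|_2\le Cn$, and the proof of the first bound uses only this and $|u|_2\le C$. The torus case thus reduces to the Dirichlet case after multiplication by a fixed cutoff. For a smooth vector field $Y$, integration by parts gives
\begin{align*}
\int F(2Y\cdot\nabla u+u\dv Y)={}&\int\Big[2\sum_{i,j,l}a_{ij}\,\partial_iY_l\,\partial_ju\,\partial_lu-(Y\cdot\nabla a)\nabla u\cdot\nabla u\Big]\\
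&+\int u\,a\nabla u\cdot\nabla\dv Y-\int_{\partial\OO}(Y\cdot\mathbf n)\,a\nabla u\cdot\nabla u .
\end{align*}
Choosing for $Y$ an extension of the normal $\mathbf n$, we find $\int_{\partial\OO}|\nabla u|^2\le Cn^2$.

We may assume $x=0\in\overline\OO$ and, after a linear change of variables, $a(t,0)=I$. For $r\ge1/n$, put
$$\langle\xi\rangle=(r^2+|\xi|^2)^{1/2},\qquad Y=\xi/\langle\xi\rangle,\qquad w=r^2\langle\xi\rangle^{-3}.$$
Then $\nabla Y\ge wI$ and $|a-I||\nabla Y|\le C$. Also $|\dv Y|+w\le Cn$ and $|\nabla\dv Y|+|\nabla w|\le C\langle\xi\rangle^{-2}$. The identity above bounds $\int w|\nabla u|^2$, and testing the equation with $wu$ then bounds $n^2\int wu^2$. With $e=|\nabla u|^2+n^2u^2$, we obtain
$$\frac1r\int_{B_r}e\le C\int we\le Cn^2+\frac Cn\int\langle\xi\rangle^{-2}e .$$
Let $S=\sup_{r\ge K/n}r^{-1}\int_{B_r}e$, where $K\ge1$. For $r\ge K/n$, a dyadic decomposition bounds the last integral by $CS/r$. Hence $S\le Cn^2+CS/K$, and a large fixed $K$ gives the first assertion.

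Next write $u=e^{-A/n^2}\tilde u$, where $\tilde u=P_n\tilde u$ and $|\tilde u|_2\le C$. The Gaussian upper bound for the heat kernel \cite{Ar} and the first assertion give
$$u(x)^2\le Cn^d\int e^{-cn^2|x-\xi|^2}\tilde u(\xi)^2d\xi\le Cn^{d-1}.\qedhere$$
\end{proof}

Assumptions (N1)--(N3) enter only through the next lemma.

\begin{lemma}\label{shell}
There is a positive nonincreasing sequence $m(n)$, with $\sum_n m(n)/n<\infty$, such that
\begin{equation}\label{S}
\sum_j|P_n(t)(he_j)|_2^2\le n\,m(n)\,|h|_2^2\qquad\text{for all }h\in H,\ n,\ t .
\end{equation}
\end{lemma}

\begin{proof}
Under (N1), take $m(n)=C/n$. Under (N3), note that elements of the range of $P_n$ satisfy $\|u\|_1\le Cn|u|_2$. By duality,
$$|P_ng|_2^2\le Cn^2\int\frac{|\widehat g(\zeta)|^2}{n^2+|\zeta|^2}\,d\zeta,$$
with a sum in place of the integral on the torus. Since $\sum_j|\widehat{he_j}(\zeta)|^2=\int|\widehat h(\zeta+\eta)|^2\nu(d\eta)$, the left side of \eqref{S} is at most
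$$Cn^2|h|_2^2\sup_\zeta\int\frac{\nu(d\eta)}{n^2+|\zeta-\eta|^2}\le Cn^\alpha|h|_2^2 .$$

Assume (N2), and let $(\phi_l)$ be an orthonormal basis of the range of $P_n$. The left side of \eqref{S} equals $\sum_lQ(h\phi_l)$. Lemma \ref{cluster} and duality give
\begin{equation}\label{dual}
\sum_l\phi_l^2\le Cn^{d-1},\qquad \|P_n1_{B_r(x)}\|_{H\to H}^2\le Cr\quad(r\ge1/n).
\end{equation}
Suppose that a measure $\nu'$ gives mass at most $1$ to every unit ball, and that $\varphi$ is supported in a fixed bounded set. Then $\int|\widehat\varphi|^2d\nu'\le C|\varphi|_2^2$, as one sees by writing $\widehat\varphi$ as its convolution with a fixed Schwartz function. On the torus this follows from Parseval's identity. For $d=1$, it already gives \eqref{S} with $m(n)=C/n$.

Let $d\ge2$. Take an even smooth probability density $\chi$ supported in $B_{1/2}$, and put $\chi_R=R^d\chi(R\,\cdot)$. Then $\widehat{\chi_R}\ge1/2$ on $B_{2R}$. Split $\nu$ into its restrictions to $\{R-1\le|\eta|<2R-1\}$, for $R=1,2,4,\dots\le n$, and a remainder. We get
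$$Q(\varphi)\le C\sum_{R\le n}\varrho(R-1)|\chi_R*\varphi|_2^2+C\varrho(n-1)|\varphi|_2^2 .$$
By \eqref{dual},
$$\sum_l|\chi_R*(h\phi_l)|_2^2=\int|P_n(h\chi_R(x-\cdot))|_2^2\,dx\le CR^{d-1}|h|_2^2 .$$
The sequence $m_0(l)=l^{d-2}\varrho(l-1)$ is nonincreasing, and $\sum m_0(l)/l<\infty$ by \eqref{profile}. Thus
$$\sum_lQ(h\phi_l)\le C\Big(\sum_{R\le n}Rm_0(R)+nm_0(n)\Big)|h|_2^2\le C\sum_{l\le n}m_0(l)\,|h|_2^2 .$$
The averages $n^{-1}\sum_{l\le n}m_0(l)$ are nonincreasing, and interchanging sums shows that they have the required summability.
\end{proof}

Replacing $m$ by its averages, we may assume that $nm(n)$ is nondecreasing. Monotonicity and summability also give
\begin{equation}\label{mlog}
m(n)\log n\le C\sum_{\sqrt n\le l\le n}m(l)/l\longrightarrow0 .
\end{equation}
Moreover, \eqref{S} implies $\sum_j\|he_j\|_{-1}^2\le C|h|_2^2$, so the stochastic integral in \eqref{eq} is defined in $V^*$.

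\subsection*{Three estimates}

After a change of the constant $L$, condition \eqref{lip} gives
\begin{equation}\label{ineq}
dZ+A(t)Z\,dt=f\,dt+h\,dW,\qquad \|f\|_{-1}+|h|_2\le L|Z|_2,
\end{equation}
where $f=Z-b\cdot\nabla Z-\psi(X_1)+\psi(X_2)$ and $h=\sigma(X_1)-\sigma(X_2)$. From now on, $Z$ is any solution of \eqref{ineq} with predictable $f,h$ and constant $L$. We continue it to $J$ with $f=h=0$ after time $T$.

\begin{lemma}\label{forward}
We have $Z\equiv0$ on $\{Z(0)=0\}$. If $|Z(0)|_2\le1$, then $\E\|Z\|_J^4\le C$.
\end{lemma}

\begin{proof}
Let $U(t,s)$ be the evolution family of $A$. The function $U(t,s)g-e^{-(t-s)A(s)}g$ solves the equation with zero datum and source $(A(s)-A(t))e^{-(t-s)A(s)}g$. This source is bounded in $V^*$ by $C\|g\|_{-1}$. The energy inequality gives
$$|U(t,s)g|_2\le|e^{-(t-s)A(s)}g|_2+C\|g\|_{-1}\le C(t-s)^{-1/2}\|g\|_{-1}.$$
By \eqref{S}, it follows that $\sum_j|U(t,s)(he_j)|_2^2\le k_0(t-s)|h|_2^2$, where
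$$k_0(r)=C+C\sum_nnm(n)e^{-2rn^2}$$
is integrable on $J$. The variation of constants formula therefore defines a solution with paths in $L^2(J;H)$. By uniqueness, it is $Z$.

Write $f$ and $h$ as predictable rank one operators, of norm at most $L$, applied to $Z$. By the Burkholder--Davis--Gundy and Young inequalities, the resulting linear fixed point map is a contraction for the norms $(\E\int_Je^{-p\mu t}|u|_2^pdt)^{1/p}$, $p=2,4$, when $\mu$ is large. Stopping when $\int_0^t|Z|_2^2$ reaches a given level, and using $p=2$, we identify $Z$ with the fixed point. Both assertions follow.
\end{proof}

For parameters $\kappa,\lambda\ge1$, put
$$\ell(t)=\lambda e^{\kappa t},\qquad \phi(t)=\int_0^t\ell(s)\,ds,\qquad B(t)=A(t)-\ell(t),\qquad J'=(t_0/2,T).$$
The next lemma is an $L^4$ version of the classical inequality of \cite{LM}.

\begin{lemma}\label{carleman}
There are $\kappa_0,C_0$ such that the following holds for $\kappa\ge\kappa_0$ and $\lambda\ge\lambda_0(\kappa,t_0)$. Suppose that $y,F_0\in L^4(J;H)$, $F_1\in L^4(J;V^*)$, and $y'+By=\sqrt\lambda F_0+F_1$ in the sense of $D^*$-valued distributions. Then
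$$\|y\|_J\le C_0\|y\|_{J\setminus J'}+C_0\kappa^{-1/2}\big(\|F_0\|_J+\|F_1\|_J\big).$$
\end{lemma}

\begin{proof}
Let $u\in H^1(J;H)\cap L^2(J;D)$ have compact support in $J$. Then
$$\int|u'+Bu|_2^2=\int\big(|u'|_2^2+|Bu|_2^2+\kappa\ell|u|_2^2-\langle A'u,u\rangle\big).$$
Since $|\langle A'u,u\rangle|\le C\langle Au,u\rangle\le|Bu|_2^2+C\ell|u|_2^2$, for large $\kappa$ we obtain
\begin{equation}\label{L2}
\int|u'+Bu|_2^2\ge\int\big(|u'|_2^2+\tfrac12\delta^2|u|_2^2\big),\qquad\delta=\sqrt{\kappa\ell}.
\end{equation}

First suppose that $y'+By=\sqrt\ell F$ with $F\in L^4(J;H)$. For a constant $q$ to be chosen, let
$$\chi_i(t)=\Big(1-\Big|q^{-1}\int_0^t\delta(s)\,ds-i\Big|\Big)_+ .$$
Consider those integers $i$ for which the support $J_i$ of $\chi_i$ meets $J'$. For large $\lambda$, $J_i$ is compact in $J$, and $\delta\le2\delta_i$ on $J_i$, where $\delta_i=\min_{J_i}\delta$. Also $|J_i|\le2q/\delta_i$. By maximal regularity, \eqref{L2} applies to $u=\chi_iy$. Using $\sup|u|_2^2\le2\|u\|_{L^2}\|u'\|_{L^2}$ and then H\"older's inequality, we find
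$$\int|u|_2^4\le C\delta_i^{-3}\Big(\int|u'+Bu|_2^2\Big)^2\le\int_{J_i}\big(Cq\kappa^{-2}|F|_2^4+Cq^{-3}|y|_2^4\big),$$
with an absolute constant $C$. Sum over $i$, and fix $q$ so large that the last term can be absorbed. This gives $\|y\|_J\le C\|y\|_{J\setminus J'}+C\kappa^{-1/2}\|F\|_J$.

In the general case, solve $y_1'+(A+\ell)y_1=F_1$, $y_1(0)=0$. Then
$$\frac d{dt}|y_1|_2^2+2\ell|y_1|_2^2\le C\|F_1\|_{-1}^2 .$$
Multiply by $\ell|y_1|_2^2$ and integrate. For $\lambda\ge\kappa$, this gives $\|\sqrt\ell\,y_1\|_J\le C\|F_1\|_J$, with $C$ independent of $\kappa$. Now apply the first case to $y-y_1$, whose source is $\sqrt\lambda F_0+2\ell y_1$.
\end{proof}

The third estimate uses F\"ollmer's drift \cite{Fo}. For this way of proving concentration inequalities, see \cite{Le}.

\begin{lemma}\label{conc}
Let $\Phi_j(t,s)$ be jointly measurable, predictable in $s$, and take values in a separable Hilbert space. Suppose that
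$$\sum_j|\Phi_j(t,s)|^2\le k(|t-s|)\,u(s)^2,\qquad \|u\|_J\le1\ \text{a.s.},$$
where $k\in L^1(0,\infty)$ is deterministic and $0\le k(r)\le\ep/r$. Put $M(t)=\sum_j\int_J\Phi_j(t,s)\,d\beta_j(s)$. There is an absolute constant $C$ such that
$$\PP(\|M\|_J>x)\le\exp\big(-x^2/(C\ep)\big)\qquad\text{for }x^2\ge C\|k\|_{L^1}.$$
\end{lemma}

\begin{proof}
Let $G=\{\|M\|_J>x\}$ have positive probability. Let $\mathbb Q=\PP(\,\cdot\mid G)$, with density process $p_t$. Write $d\langle p,\beta_j\rangle=p_{t-}\vartheta_j\,dt$. By Girsanov's theorem, the processes $\tilde\beta_j=\beta_j-\int_0^\cdot\vartheta_j\,ds$ are independent Brownian motions under $\mathbb Q$. It\^o's formula for $p\log p$, in which any jumps contribute a nonnegative term, gives F\"ollmer's inequality
$$\E_{\mathbb Q}\int_J\sum_j\vartheta_j^2\,ds\le2\log\frac1{\PP(G)} .$$
Write $M=\tilde M+N$, where $\tilde M$ is the integral with respect to the $\tilde\beta_j$. The Burkholder--Davis--Gundy and Young inequalities give $\E_{\mathbb Q}\|\tilde M\|_J^4\le C\|k\|_{L^1}^2$. Next,
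$$|N(t)|\le\sqrt\ep\int_J|t-s|^{-1/2}|u(s)|\,|\vartheta(s)|_{\ell^2}\,ds .$$
Convolution with $|t|^{-1/2}$ maps $L^{4/3}(\R)$ into $L^4(\R)$, by the Hardy--Littlewood--Sobolev inequality. Hence $\|N\|_J\le C\sqrt\ep\,\|\vartheta\|_{L^2(J;\ell^2)}$. Therefore
$$x\le\E_{\mathbb Q}\|M\|_J\le C\|k\|_{L^1}^{1/2}+C\sqrt{\ep\log(1/\PP(G))}.\qedhere$$
\end{proof}

\subsection*{Proof of Theorem \ref{t2}}

We prove \eqref{stab} for every solution of \eqref{ineq}. By Lemma \ref{forward} and division by $|Z(0)|_2$, it suffices to assume $|Z(0)|_2\le1$ and to prove \eqref{stab} without the factor $|Z(0)|_2^{1-\theta}$. Fix $\kappa\ge\kappa_0$ with $C_0L\kappa^{-1/2}\le1/4$. Constants may now depend on $\kappa$, but not on $\lambda$. The process $v=e^\phi Z$ satisfies
$$dv+Bv\,dt=e^\phi f\,dt+e^\phi h\,dW .$$

\emph{Step 1: removing the noise.} Define the deterministic operators
$$G(t,s)=e^{-|t-s|(|B(s)|+\sqrt\lambda)}\times\begin{cases}1_{[0,\infty)}(B(s)),&t>s,\\-1_{(-\infty,0)}(B(s)),&t<s.\end{cases}$$
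The jump of $G(\cdot,s)$ at $s$ is the identity. Consequently,
$$(\partial_t+B(t))G(t,s)=\delta_s(t)I+\sqrt\lambda\,G_0(t,s)+G_1(t,s),$$
where $\delta_s$ is the Dirac mass and
$$G_0=\Big(\frac{\ell(s)-\ell(t)}{\sqrt\lambda}-\operatorname{sgn}(t-s)\Big)G,\qquad G_1=(A(t)-A(s))G .$$
Put $r=|t-s|$ and $\Gamma=\exp(-\frac r2(|B(s)|+\sqrt\lambda))$. We have $|\ell(s)-\ell(t)|\le C\lambda r$ and $\|A(t)-A(s)\|_{V\to V^*}\le Cr$. Also $A(s)^{1/2}\le C(|B(s)|+\sqrt\lambda)$. The spectral theorem gives
\begin{equation}\label{kernel}
|Gg|_2+|G_0g|_2+\|G_1g\|_{-1}\le C|\Gamma g|_2 .
\end{equation}
Let
$$M(t)=(w,w_0,w_1)(t)=\sum_j\int_J(G,G_0,G_1)(t,s)\big(e^{\phi(s)}h(s)e_j\big)\,d\beta_j(s),$$
with values in $H\times H\times V^*$. For each $t$ this is an ordinary It\^o integral, although $M$ is not adapted. Step 2 shows that $\|M\|_J<\infty$ a.s. By the stochastic Fubini theorem, $y=v-w$ solves, almost surely,
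$$y'+By=e^\phi f-\sqrt\lambda\,w_0-w_1 .$$
Lemma \ref{carleman} now yields
\begin{equation}\label{path}
\|v\|_J\le C_0\|v\|_{J\setminus J'}+\tfrac14\|v\|_J+C_1\|M\|_J .
\end{equation}

\emph{Step 2: the size of $M$.} Put $\rho=\sqrt{\ell(s)}$, which is comparable to $\sqrt\lambda$, and $m_\lambda=m(\lceil\sqrt\lambda\,\rceil)$. If $n\le2\rho$, then $nm(n)\le2\rho m_\lambda$, and $|B(s)|\ge\rho(|n-\rho|-1)_+$ on the range of $P_n(s)$. If $n>2\rho$, then $|B(s)|\ge n^2/2$ on that range. Summing \eqref{S} over $n$, we obtain $\sum_j|\Gamma(he_j)|_2^2\le k(r)|h|_2^2$, where
$$k(r)=Cm_\lambda\min\{\lambda,\sqrt\lambda+r^{-1}\}\,e^{-r\sqrt\lambda}+\sum_{n>2\sqrt\lambda}nm(n)e^{-rn^2/2}.$$
Thus $k(r)\le Cm_\lambda/r$ and, by \eqref{mlog},
$$\|k\|_{L^1}\le Cm_\lambda\log\lambda+C\sum_{n>2\sqrt\lambda}m(n)/n\longrightarrow0\qquad(\lambda\to\infty).$$
Given $K>0$, stop the integrand of $M$ when $\int_0^s|v|_2^4$ exceeds $K^4$. This does not change $M$ on $\{\|v\|_J\le K\}$. By \eqref{kernel} and Lemma \ref{conc}, for all large $\lambda$ and all $K$,
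\begin{equation}\label{bad}
\PP\big(\|v\|_J\le K,\ \|M\|_J>K/(8C_1)\big)\le e^{-c/m_\lambda}.
\end{equation}
By \eqref{mlog}, the right side is $O(\lambda^{-p})$ for every $p$.

\emph{Step 3: conclusion.} Let $\Omega_\lambda$ be the event on which $\|Z\|_J\le e^{\sqrt\lambda}$ and none of the events in \eqref{bad} occurs for
$$K=1,2,4,\dots\le2\exp\big(\sqrt\lambda+\phi(T+1)\big).$$
There are $O(\lambda)$ such values of $K$. By \eqref{bad} and Lemma \ref{forward}, $\PP(\Omega_\lambda^c)\le C_p\lambda^{-p}$ for every $p$.

On $\Omega_\lambda$, either $\|v\|_J\le1$, or one of these values satisfies $K/2<\|v\|_J\le K$. In the second case $C_1\|M\|_J\le\|v\|_J/4$. In both cases, \eqref{path} gives
$$\|v\|_J\le1+2C_0\|v\|_{J\setminus J'} .$$
Now $\phi(t_0)-\phi(t_0/2)\ge\lambda t_0/2$, and $|Z(t)|_2\le|Z(T)|_2$ for $t\ge T$. Hence there are constants $\lambda_1,C_2$ such that, with $c_2=t_0/4$,
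\begin{equation}\label{interp}
\|Z\|_{(t_0,T)}\le e^{-c_2\lambda}+e^{C_2\lambda}|Z(T)|_2\qquad\text{on }\Omega_\lambda,\quad\lambda\ge\lambda_1 .
\end{equation}

Let $\lambda^*\ge\lambda_1$ be the least integer such that $\Omega_\lambda$ occurs for all integers $\lambda\ge\lambda^*$. It is finite a.s., and all its moments are bounded independently of $Z$. If $Z(T)=0$, let $\lambda\to\infty$ in \eqref{interp}. If $0<|Z(T)|_2\le1$, choose
$$\lambda=\lambda^*+\big\lceil(c_2+C_2)^{-1}\log(1/|Z(T)|_2)\big\rceil .$$
If $|Z(T)|_2>1$, use $\|Z\|_J\le e^{\sqrt{\lambda^*}}$. In each case we obtain \eqref{stab} with $\theta=c_2/(c_2+C_2)$ and $\gamma^*=C\lambda^*$.\qed

\subsection*{Proof of Theorem \ref{t1}}

For an integer $L$, let $\tau_L$ be the minimum of $T$ and the infimum of those $t$ for which the inequality in \eqref{ineq} fails on a subset of $(0,t)$ of positive measure. Almost surely, $\tau_L=T$ for large $L$.

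For a stopping time $\tau\le\tau_L$, let $Z^\tau$ solve the linear equation with datum $Z(0)$ and sources $f1_{[0,\tau]}$, $h1_{[0,\tau]}$. It agrees with $Z$ up to time $\tau$, and it satisfies \eqref{ineq} with the constant $L$. Taking $\tau=\tau_L$ in Lemma \ref{forward}, we see that $Z\equiv0$ on $\{Z(0)=0\}$.

Next let $\zeta$ be the first zero of $Z$, and take $\tau=\tau_L\wedge\zeta$. On $\{\zeta\le\tau_L\}$ we have $Z^\tau(T)=0$. Estimate \eqref{stab}, applied to $Z^\tau$ for every rational $t_0$, shows that $Z^\tau=0$ a.e.\ in $(0,T)$ on this event. Continuity in $D^*$ gives $Z(0)=0$. Letting $L\to\infty$ completes the proof.\qed

\section{The second main result: coalescence under Dalang's condition}

Write $\xi=(\xi',\xi_5)\in\TT^4\times\TT$, and let $|\xi'|$ be the distance to the origin.

\begin{theorem}\label{t3}
Let $1<\alpha<2$, $T>0$ and $0<p_0<1$. There exist a homogeneous Wiener process $W$ on $\TT^5$ whose spatial covariance satisfies
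$$0\le q(\xi)\le C|\xi'|^{-\alpha},$$
predictable fields $c_1,c_2$ bounded by $1$, and a smooth $\mathcal F_0$-measurable datum $x\ne0$, such that the solution of
\begin{equation}\label{ce}
dX=\Delta X\,dt+c_1X\,dt+c_2X\,dW,\qquad X(0)=x,
\end{equation}
satisfies $\PP(X(T)=0)\ge p_0$.
\end{theorem}

Integrating $|q|$ against the heat kernel at time $R^{-2}$ shows that this noise satisfies \eqref{growth}, and hence \eqref{dalang}. It also gives $\sum_j|e^{r\Delta}(he_j)|_2^2\le Cr^{-\alpha/2}|h|_2^2$ for $r\le T$, so \eqref{ce} is well posed as in Lemma \ref{forward}. Since $0$ is another solution, Theorem \ref{t1} fails under Dalang's condition alone, even for nonnegative covariances. It also fails if (N3) is relaxed to any $\alpha>1$.

As in the deterministic counterexamples of Pli\'s \cite{Pl} and Miller \cite{Mi}, the solution runs through all frequencies in finite time. Here the noise creates each new frequency, and the drift removes the old ones once they are negligible.

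\begin{proof}
We may assume $\alpha=1+5\gamma$ with $0<\gamma\le1/20$. Put $\ep=\gamma/12$, and fix an integer $M\ge1+3/\gamma$. The construction starts from a large integer $k_0$, and all constants are independent of $k_0$.

\emph{Step 1: the noise.} Let $\varsigma$ be the uniform probability measure on the unit sphere of $\R^4$, so that $|\widehat\varsigma(z)|\le C(1+|z|)^{-3/2}$. Let $\chi$ be an even Schwartz function on $\R^4$ with $\chi(0)=1$ and $\widehat\chi\ge0$ supported in $B_1$. For $n=2,4,8,\dots$, let $q_n$ be the periodization of $\chi(z)\widehat\varsigma(nz)$. Its Fourier coefficients are nonnegative and vanish unless $||\eta'|-n|\le1$. Moreover,
$$|q_n(\xi')|\le C(1+n|\xi'|)^{-3/2},\qquad q_n(z/n)\to\widehat\varsigma(z)\quad(n\to\infty).$$
Hence $\sum_nn^\alpha|q_n|\le q_0$, where $q_0=C\int_0^1s^{1-\alpha/2}p_s\,ds$ and $p_s$ is the heat kernel of $\TT^4$. The function $q_0$ is positive definite and comparable to $|\xi'|^{-\alpha}$.

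Take independent Wiener processes $W_0,W_n,W_n'$, depending only on $\xi'$, with covariances $q_0,q_n,q_n$. For integers $N_n$ to be chosen, put
$$W=W_0+\sum_nn^{\alpha/2}\big(W_n\cos N_n\xi_5+W_n'\sin N_n\xi_5\big).$$
Its covariance $q_0+\sum_nn^\alpha q_n\cos N_n\xi_5$ lies between $0$ and $2q_0$.

\emph{Step 2: two deterministic facts.} There is a constant $K$ with the following property. If $k\ge1$ and $F$ has no Fourier modes in $|\eta|\le(K-1)k$, then
\begin{equation}\label{decay}
e^{r\Delta}F=p_{r,k}*F,\qquad\|p_{r,k}\|_{L^1}\le Ce^{-4k^2r},
\end{equation}
with kernels independent of $F$. Indeed, remove the low modes from the kernel of $e^{\Delta/k^2}$ by a smooth cutoff at scale $(K-1)k$. By scaling, what remains has $L^1$ norm at most $e^{-4}$ when $K$ is large. Iteration gives \eqref{decay}.

Next, partition $\TT^5$ into cubes of side $2\pi/(K'k)$, where $K'$ is a large fixed integer. Suppose that a set $\mathcal A$ fills at least a fraction $\vartheta$ of every cube. We claim that there is a linear operator $\mathcal R$ on $L^\infty$ such that
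\begin{equation}\label{R}
\begin{gathered}
\|\mathcal R\|\le2/\vartheta,\qquad \mathcal RF=0\text{ outside }\mathcal A,\\
\mathcal RF-F\text{ has no Fourier modes in }|\eta|\le Kk .
\end{gathered}
\end{equation}
To see this, let $\mathcal TF$ be the function which, on each cube $\mathcal C$, is the multiple of $1_{\mathcal A}$ having the same integral as $F$. Then $\mathcal TF-F$ has integral zero on $\mathcal C$, and its $L^1(\mathcal C)$ norm is at most $2|\mathcal C|\|F\|_\infty$. Let $\mathcal V$ be a smooth Fourier cutoff at scale $Kk$, equal to $1$ on $|\eta|\le Kk$. Bounding the oscillation of its kernel on each cube, we get $\|\mathcal V(\mathcal T-I)\|\le CK/K'\le1/2$. The operator
$$\mathcal R=\mathcal T\big(I+\mathcal V(\mathcal T-I)\big)^{-1}$$
satisfies \eqref{R}, because the range of $\mathcal R-I$ lies in that of $I-\mathcal V$.

\emph{Step 3: the Gaussian part.} For $k\ge k_0-1$, let $I_k=[t_k,t_{k+1})$ have length $\tau_k=k^{-1-\gamma}$, with $t_{k_0}=0$. For large $k_0$, $t_\infty=\lim t_k<T$. We extend the noises to the negative times in $I_{k_0-1}$. Put $J_k=[t_k,t_{k+M+1}]$, and define
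$$E(0)=1,\qquad E'=-k^2E\ \text{ on }I_k,\qquad S_k(t)=(k!)^\gamma E(t).$$
Let $n_k$ be the power of two in $(k/4,k/2]$, and let $\mu_k=\lfloor(k^2-n_k^2)^{1/2}\rfloor$. For $t\ge t_k$, set
$$G_k(t)=\tau_k^{-1/2}\int_{t_k}^{t\wedge t_{k+1}}S_k(s)\,e^{(t-s)\Delta}\big(\cos(\mu_k\xi_5)\,dW_{n_k}(s)\big).$$
These fields are independent. All modes of $G_k$ satisfy $|\eta|^2=k^2+O(k)$, and $k|J_k|\to0$. Therefore, on $J_k$, the field $G_k(t)$ is $\cos(\mu_k\xi_5)$ times a homogeneous Gaussian field in $\xi'$. The spectral weights of that field are $(1+o(1))s_k(t)^2$ times those of $q_{n_k}$, where
$$s_k(t)^2=S_k(t)^2\min\{1,(t-t_k)/\tau_k\}.$$
For $t\in I_k$, $k\ge k_0$, put
$$Y=\frac{G_{k-1}+G_k}{\max(s_{k-1},s_k)},\qquad\mathcal A(t)=\{\xi:|Y(t,\xi)|\ge k^{-\ep}\}.$$
We claim that, outside an event of probability $O(k^{-2})$,
\begin{equation}\label{good}
\begin{gathered}
\|G_k(t)\|_\infty\le k^\ep S_k(t)\quad\text{on }J_k,\\
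\mathcal A(t)\text{ fills at least a fraction }ck^{-10\ep}\text{ of every cube, for all }t\in I_k .
\end{gathered}
\end{equation}

The increments in $(t,\xi)$ of $G_k/S_k$, $Y$ and $\nabla Y$ obey H\"older bounds in every $L^p(\Omega)$. The exponent is fixed, and the constants are at most $C_pk^C$. By Kolmogorov's criterion, outside an event of probability $O(k^{-2})$, these fields vary by at most $k^{-1}$ over distances $k^{-C'}$. We can therefore work on a grid of polynomial size. Gaussian tails then give the first line of \eqref{good}, and also $\|\nabla Y\|_\infty\le k^{1+\ep}$.

Fix a time and a cube, and let $l\in\{k-1,k\}$ maximize $s_l$. Choose $\xi_5$ in the corresponding side of the cube with $|\cos\mu_l\xi_5|\ge c$. Given $N$, take $N$ points of the cube with this last coordinate, spaced by $c_N/n_l$ in the direction $\xi_1$. The covariance matrix of $q_{n_l}$ at these points converges, by Step 1. Its limit is positive definite, since the first marginal of $\varsigma$ has a density. By independence, the covariance matrix of $Y$ at these points is thus bounded below for large $k$. So the probability that $|Y|\le3k^{-\ep}$ at all of them is at most $C_Nk^{-N\ep}$.

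Take $N$ large and sum over cubes and grid times. Outside an event of probability $O(k^{-2})$, every cube contains, at every time in $I_k$, a point where $|Y|\ge2k^{-\ep}$. The ball of radius $k^{-1-2\ep}$ about this point lies in $\mathcal A(t)$. This proves \eqref{good}.

\emph{Step 4: the process.} For $t\in I_k$, let $\mathcal R_t$ be the operator \eqref{R} for $\mathcal A(t)$ if this set fills the fraction $ck^{-10\ep}$ of every cube. Otherwise, let $\mathcal R_t=I$. It is predictable, has norm at most $Ck^{10\ep}$, and always has the last property in \eqref{R}.

Put $U_{k_0-1}=G_{k_0-1}$, and $U_l=0$ for $l<k_0-1$. For $k\ge k_0$, define recursively on $I_k$
$$\begin{gathered}
F=-\tau_k^{-1}U_{k-M},\qquad f=\mathcal R_tF,\qquad\Phi=\mathcal R_t(\cos\mu_k\xi_5),\\
h=2n_k^{-\alpha/2}\tau_k^{-1/2}S_k\,\Phi\cos(N_{n_k}\xi_5).
\end{gathered}$$
Here $U_k$ vanishes up to time $t_k$ and solves
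$$dU_k=\Delta U_k\,dt+1_{I_k}\big((f-F)\,dt+h\,dW\big).$$
Let $\chi_l(t)$ equal $1$ before $I_{l+M}$, decrease linearly on $I_{l+M}$, and vanish afterwards. On $I_k$ we have $\sum_l\chi_l'U_l=F$. Thus $Z=\sum_l\chi_lU_l$ satisfies
\begin{equation}\label{Zeq}
dZ=\Delta Z\,dt+f\,dt+h\,dW\quad\text{on }[0,t_\infty),\qquad Z(0)=x:=G_{k_0-1}(0)\ne0 .
\end{equation}
Since $S_k=k^\gamma S_{k-1}$ and $\alpha=1+5\gamma$,
\begin{equation}\label{hb}
|h|\le Ck^{10\ep-\gamma}S_{k-1}=Ck^{-2\ep}S_{k-1}\quad\text{on }I_k .
\end{equation}

\emph{Step 5: the remainders.} Expanding the trigonometric products, we find that $h\,dW$ equals $\tau_k^{-1/2}S_k\Phi\,dW_{n_k}$ plus oscillating terms. Each of these terms has a factor $\cos N\xi_5$ or $\sin N\xi_5$, where $N$ is $N_{n_k}$, $2N_{n_k}$, or $N_{n_k}\pm N_n$ with $n\ne n_k$. Accordingly, write
$$U_k=G_k+R_k^1+R_k^2+R_k^3 .$$
Here $R_k^1$ is produced by $\tau_k^{-1/2}S_k(\Phi-\cos\mu_k\xi_5)\,dW_{n_k}$, $R_k^2$ by the oscillating terms, and $R_k^3$ by $f-F$.

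Estimate \eqref{decay} applies to the source of $R_k^1$. Also $E(s)/E(t)\le e^{2k^2(t-s)}$ for $s\le t$ in $J_k$. The Burkholder--Davis--Gundy inequality therefore gives
$$\|R_k^1(t,\xi)\|_{L^p(\Omega)}\le C_p\tau_k^{-1/2}k^{10\ep-1}S_k(t)\le C_pk^{-1/3}S_{k-1}(t)\quad\text{on }J_k .$$
The field $R_k^1/S_{k-1}$ solves a heat equation whose potential and noise coefficient are bounded by powers of $k$. It thus has H\"older bounds as in Step 3. The grid argument gives $\|R_k^1\|_\infty\le k^{-1/4}S_{k-1}$ on $J_k$, outside an event of probability $O(k^{-2})$.

For $R_k^2$, let $\Psi$ be a bounded predictable field, and let $\widetilde W$ be one of $W_0,W_n,W_n'$. As $|N|\to\infty$,
$$\int_0^te^{(t-s)\Delta}\big(\Psi(s)e^{iN\xi_5}\,d\widetilde W(s)\big)\longrightarrow0$$
uniformly in $(t,\xi)$, in probability. Indeed, the second moment at each point tends to zero by the Riemann--Lebesgue lemma and dominated convergence. The usual H\"older estimates for stochastic convolutions \cite{SS} hold uniformly in $N$, because the covariance is bounded by $C|\xi'|^{-\alpha}$.

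The field $\Phi$ does not depend on the integers $N_n$. We may therefore choose them successively, so that for every $k$ and every $n\in\{0,2,4,8,\dots\}$ the following holds: the contribution to $R_k^2$ of the noises with index $n$ exceeds $2^{-n-1}k^{-1}\min_{J_k}S_{k-1}$ somewhere on $J_k\times\TT^5$ with probability at most $2^{-n}k^{-2}$. This requirement is imposed when $N_{\max(n_k,n)}$ is chosen, so each choice involves finitely many requirements. Hence $\|R_k^2\|_\infty\le k^{-1}S_{k-1}$ on $J_k$, outside an event of probability $O(k^{-2})$.

For large $k_0$, these two bounds and \eqref{good} hold for all $k$ on an event $\Omega_0$ of probability at least $p_0$. On $\Omega_0$ we prove by induction that
\begin{equation}\label{ind}
\|U_k-G_k\|_\infty\le3k^{-1/4}S_{k-1},\qquad\|U_k\|_\infty\le2k^\ep S_k\qquad\text{on }J_k .
\end{equation}
The bound for $U_{k-M}$ and the choice of $M$ give, on $I_k$,
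\begin{equation}\label{fb}
\|f\|_\infty+\|F\|_\infty\le Ck^{1+\gamma+11\ep-(M-1)\gamma}S_{k-1}\le k^{-1}S_{k-1}.
\end{equation}
By \eqref{decay}, $\|R_k^3\|_\infty\le Ck^{-3}S_{k-1}$ on $J_k$. This proves \eqref{ind}.

\emph{Step 6: conclusion.} On $\Omega_0$, for $t\in I_k$, \eqref{ind} implies
$$\|Z-G_{k-1}-G_k\|_\infty\le Ck^{\ep-\gamma}S_{k-1}.$$
Since $s_{k-1}=S_{k-1}$ on $I_k$, we have $|Z|\ge\frac12k^{-\ep}S_{k-1}$ on $\mathcal A(t)$. Both $f$ and $h$ vanish outside $\mathcal A(t)$. By \eqref{hb} and \eqref{fb}, it follows that $|f|+|h|\le|Z|$ everywhere, provided $k_0$ is large. Moreover,
$$\sup_{I_k}\|Z\|_\infty\le Ck^\ep(k!)^\gamma\exp\Big(-\sum_{k_0\le l<k}l^{1-\gamma}\Big)\longrightarrow0 .$$

Set $c_1=f/Z$ and $c_2=h/Z$ wherever $t<t_\infty$, $Z\ne0$ and $|f|+|h|\le|Z|$. Set $c_1=c_2=0$ elsewhere. By \eqref{Zeq} and uniqueness up to a stopping time, the solution $X$ of \eqref{ce} equals $Z$ on $[0,t_\infty)$ on the event $\Omega_0$. There $X(t_\infty)=0$, and hence $X(T)=0$.
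\end{proof}

\begin{remark}
We do not know whether (N3) suffices with $\alpha=1$ when $d\ge2$. For $d=1$ this case is contained in (N2). We also leave open whether Dalang's condition, for a nonnegative covariance, suffices when $\psi$ and $\sigma$ are deterministic, or when $2\le d\le4$.
\end{remark}

\end{document}
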